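\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\f}{\varphi}
\newcommand{\term}[1]{\smallskip\noindent\textit{\textbf{#1}}.}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}.}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{note}{\sc Note}

\title{Transitions of the Flecnodal and Parabolic Curves\\ Via Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
\textbf{Abstract.} We give a short proof of Uribe-Vargas's classification of the local
transitions of the flecnodal and parabolic curves on generic evolving surfaces, and of its
companion for binary implicit differential equations. Dividing the cubic form by the quadratic
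form exhibits the flecnodal curve as a pull-back of the Whitney umbrella. The models then follow
by elementary changes of coordinates.

\smallskip\noindent
\emph{Keywords}: flecnodal curve, parabolic curve, binary differential equation, Whitney umbrella.

\smallskip\noindent
MSC: 53A20, 53A05, 58K60, 34A09.\par}

\section*{Introduction and Main Results}

Mumford asked how the flecnodal and parabolic curves of a surface can change when the surface
moves generically. Uribe-Vargas \cite{U} answered with a list of transitions, and gave a second
list for binary differential equations. We prove both lists, and their completeness, from the
implicit function theorem, the Morse lemma and Thom's transversality theorem. No result of
\cite{U} is assumed. Maps are $C^\infty$ unless we say otherwise.

\subsection{Transitions in Evolving Surfaces}

An \emph{evolving surface} is a family of immersions of a surface in $\RP^3$ (or $\R^3$)
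depending on a time $t$. Locally it is a graph $z=f(x,y,t)$. Put
\[ D=\partial_x+p\,\partial_y,\qquad Q=D^2f=a+2bp+cp^2, \]
where $D$ treats the slope $p$ as a constant. The tangent line of slope $p$ has at least
$(k+3)$-point contact with the surface iff $Q=DQ=\dots=D^kQ=0$. To include the slope $\infty$,
we regard $D^kQ$ as a binary form of degree $k+2$.

\term{Configuration} This is the following collection of subsets of space-time.
\begin{itemize}\itemsep0pt
\item The \emph{hyperbolic}, \emph{parabolic} and \emph{elliptic} sets $H$, $P$, $E$, on which
$b^2-ac$ is positive, zero, negative.
\item The \emph{flecnodal} set $F$, on which $Q=DQ=0$ for some real direction. That direction
is \emph{right} if $b+cp>0$ and \emph{left} if $b+cp<0$.
\item The set $B\subset F$ of \emph{biflecnodes}, on which $Q=DQ=D^2Q=0$ for some real direction.
\item The set $G=P\cap F$ of \emph{godrons}.
\item The closure $N$ of the set of \emph{nodes}, the points outside $P$ at which $Q$ divides
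$DQ$. They are called \emph{hyperbonodes} in $H$ and \emph{ellipnodes} in $E$.
\end{itemize}

\begin{main}[List 1 of \cite{U}]\label{I}
At every point of a generic evolving surface, the configuration is either steady or equivalent
to one of the fourteen models in rows $1$--$9$ of Table~\ref{models}. Each of the fourteen
occurs, and survives small perturbations.
\end{main}

The words ``equivalent'' and ``steady'' are defined in \S\ref{equiv}. ``Generic'' means
belonging to a residual set for the Whitney $C^\infty$ topology. Theorems
\ref{godrons}--\ref{flat} describe the transitions geometrically. They contain Theorems
5.1--5.5 and the No-Cusp Theorem of \cite{U}.

\subsection{Transitions in Evolving Binary Equations}

An \emph{evolving binary implicit differential equation} (BIDE) is an equation
$Q=a+2bp+cp^2=0$, $p=dy/dx$, whose coefficients are arbitrary functions of $(x,y,t)$. As in
\cite{U}, it must define two directions at each point, so $a,b,c$ have no common zero. Its
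configuration is defined by the same formulas. Now $P$ is the discriminant, $F$ is the curve of
inflections of the solutions, $B$ consists of their bi-inflections and $G$ of the folded
singularities. We keep the names used for surfaces.

\begin{main}[List 2 of \cite{U}]\label{II}
Theorem~\ref{I} holds for generic evolving BIDE, with the fifteen models in rows $1$--$7$,
$10$, $11$ of Table~\ref{models}.
\end{main}

\subsection{Equivalence and Models}\label{equiv}

A configuration is \emph{equivalent} to a model if it is given by the equations of that model in
local coordinates $(X,Y,T)$ in which $T$ depends on $t$ only. The coordinates are $C^\infty$,
except in row~9, where they are $C^1$ at the origin and $C^\infty$ elsewhere. (In \cite{U}
homeomorphisms are allowed.) A configuration is \emph{steady} if it is equivalent to one that
does not depend on $T$.

\begin{table}[ht]\centering\footnotesize
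\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|l|l|l|l|}\hline
 & name & $H$ & $F\cup N$ & $B$ and $N$\\ \hline\hline
1 & bigodron ($A_4$, $UW$) & $Y>0$ & $Y=(X^2-T)^2$ & \\
2 & flec-godron & $Y>0$ & $Y=X^2$ & $B$: $X=T$\\
3 & lips, bec-\`a-bec & all & $X^2\pm Y^2=T$ & $B$: $X=0$\\
4 & swallowtail & all & $Y=X^3-3TX$ & $B$: $X^2=T$\\
5 & flec-hyperbonode & all & $XY=0$ & $B$: $(T,0)$; \ $N$: $(0,0)$\\
6 & two hyperbonodes & all & $Y(Y-X^2+T)=0$ & $N$: $(\pm\sqrt T,0)$\\
7 & two ellipnodes & empty & $Y=X^2-T=0$ & $N$: $(\pm\sqrt T,0)$\\ \hline
8 & $A_3$ (four cases) & $\omega>0$ & $Y^2=\kappa X^2\omega$ & $N$: $(0,0)$\\
9 & $D_4^+$ & $X^2>(Y+T)(3Y+T)$ & $(Y+T)(X^2+Y^2)=0$ & $N$: $(0,0)$\\
  & $D_4^-$ & $X^2>-(Y+T)(3Y+T)$ & $(Y+T)(X^2-Y^2)=0$ & $N$: $(0,0)$, $(\pm T,-T)$\\ \hline
10 & $\gamma v$ & $Y>0$ & $X^2=Y(Y-T)^2$ & $N$: $(0,T)$\\
11 & Morse (six cases) & $\omega>0$ & $\omega=\kappa Y^2$, \ $\kappa(0)\ne\sigma'$ & \\ \hline
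\end{tabular}
\caption{\footnotesize The models. Here $\omega=T+\sigma X^2+\sigma'Y^2$ with
$\sigma,\sigma'=\pm1$, and $\kappa$ is a positive function. Always $P=\partial H$. The sets
$B\subset F$ and $N$ are empty when not mentioned.}\label{models}
\end{table}

The function $\kappa$ does not affect the transition of either curve. It is absent from the
equation of $P$. Multiplying $Y$ by $\sqrt{1/\kappa-\sigma'X^2}$ in row~8, and by
$\sqrt{|\sigma'-\kappa|}$ in row~11, turns the equation of $F\cup N$ into the respective models
of \cite{U}:
\begin{equation}\label{old}
Y^2=TX^2+\sigma X^4,\qquad T+\sigma X^2+\operatorname{sign}(\sigma'-\kappa)\,Y^2=0 .
\end{equation}

\subsection{The Flecnodal Curve and the Whitney Umbrella}

Unless $a=b=c=0$, we can choose the axes so that $c\ne0$ and complete the square:
\[ \bar Q:=Q/c=s^2-w,\qquad s=p-m,\qquad m=-b/c,\qquad w=(b^2-ac)/c^2 . \]
The remainder of the division of $-D\bar Q$ by $\bar Q$ is $u+vs$ (Lemma~\ref{rem}), where
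\begin{equation}\label{uv}
u=\xi w+2m_yw,\qquad v=w_y+2\,\xi m,\qquad \xi=\partial_x+m\,\partial_y .
\end{equation}
Hence
\begin{equation}\label{umb}
P=\{w=0\},\qquad F\cup N=\{u^2=wv^2\},\qquad G=\{w=u=0\},
\end{equation}
and the nodes are given by $u=v=0$. So the configuration is pulled back from the standard
Whitney umbrella by the map $(u,v,w)$. For a surface one has in addition $v=3w_y$ on $P$. At a
Morse transition of the parabolic curve $(w,w_x,w_y)$ are local coordinates, and therefore so
are $(u,v,w)$. This already shows that the flecnodal curves sweep out an umbrella there.

{\footnotesize
\subsection{\small Relation to earlier work}
The two lists, their names and the cubic model for $D_4^\pm$ are due to Uribe-Vargas \cite{U}.
His proofs use pairs of Legendrian fibrations, the classification of projections of surfaces,
conjugate diameters of cones, and computations on truncated families followed by stability
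arguments. These are replaced here by \eqref{umb} and, at flat points, by a moving frame, so that
no higher order terms are discarded. Our treatment of rows 1 and 3--7 stays close to his: in
particular, the equation $w=h^2$ of Lemma~\ref{fold} is essentially in \cite[\S3.1]{U}. The
identity behind Lemma~\ref{codazzi} is in \cite[\S6.3]{U}.

Eliminating $p$ from $D^2f=D^3f=0$ is classical \cite{S}; see \cite{K}. The nearest precedent for
our remainder is the fundamental cubic form of Kazarian and Uribe-Vargas \cite{KU}, a
representative of the cubic form modulo the quadratic one, which they use to count nodes and
godrons. Godrons and their two transitions are studied in \cite{Ug}. For the transitions of the
parabolic curve see \cite{BGT}; for bifurcations and inflections of BIDE see \cite{BFT,BT}.
Monge forms are stratified in \cite{SKSO}, and in \cite{DKO} the transitions of the flecnodal
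curve at parabolic points are checked on particular families. According to \cite{DKO}, the figure
eight of Theorem~\ref{A3} was first seen in computer experiments by Aicardi and by
Ortiz-Rodr\'iguez. We do not treat the extension of List~2 to arbitrary pairs of Legendrian
fibrations given in \cite{U}.\par}

\medskip\noindent
\textbf{Organisation}. \textbf{Part I} proves Theorem~\ref{II}: the statements are in
\S\ref{st1}, the lemmas in \S\ref{tools}, the proofs in \S\ref{pf1}. \textbf{Part II} proves
Theorem~\ref{I} in the same order (\S\S\ref{st2}--\ref{pf2}); only rows 8 and 9 need further
work. The Appendix shows that every model occurs.

\part{Evolving Binary Equations}

\section{Recognition of the Transitions}\label{st1}

Outside $P$ the roots $p_\pm=m\pm\sqrt w$ are smooth, and real or complex conjugate. Put
\[ \xi_\pm=\partial_x+p_\pm\partial_y,\qquad \f_\pm=u\pm v\sqrt w,\qquad J=u_xv_y-u_yv_x . \]

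\term{Types} A point has \emph{type $k$} if the three functions in row $k$ of Table~\ref{types}
vanish there. It is \emph{nondegenerate} if these functions are local coordinates on space-time
and those in the last column do not vanish. Types 8 and 9 concern surfaces only.

\begin{table}[ht]\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|c|l|l|}\hline
type & in & vanishing & not vanishing\\ \hline\hline
1 & $P$ & $w,\ u,\ \xi u$ & $w_y,\ v,\ \xi m$\\
2 & $P$ & $w,\ u,\ D^2Q$ & $w_y,\ v,\ \xi m,\ D^3Q$\\
3 & $H$ & $\f_+,\ \xi_+\f_+,\ \xi_-\f_+$ & $\xi_+^2\f_+,\ \f_-$\\
4 & $H$ & $\f_+,\ \xi_+\f_+,\ \xi_+^2\f_+$ & $\xi_-\f_+,\ \f_-$\\
5 & $H$ & $\f_+,\ \xi_+\f_+,\ \f_-$ & $\xi_-\f_+,\ \xi_+^2\f_+,\ \xi_+\f_-,\ \xi_-\f_-$\\
6, 7 & $H$, $E$ & $u,\ v,\ J$ & $\xi_+\f_+,\ \xi_-\f_-$\\ \hline
8 & $P$ & $w,\ u,\ v$ & $\xi u$\\
9 & $P$ & $a,\ b,\ c$ & discriminant of $DQ$, resultant of $DQ$ and $D^2Q$\\ \hline
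10 & $P$ & $w,\ u,\ v$ & $w_y,\ \xi u,\ J$\\
11 & $P$ & $w,\ u,\ w_y$ & $v,\ \xi u,\ D^2Q$\\ \hline
\end{tabular}
\caption{\footnotesize In rows 2 and 11, $D^kQ$ is taken at $p=m$. In rows 3--5 the labels $+$
and $-$ may be exchanged.}\label{types}
\end{table}

\begin{theorem}\label{normal}
At a nondegenerate point of type $k\in\{1,\dots,7,10,11\}$ of an evolving BIDE, the configuration
is equivalent to model $k$. The two godrons have opposite indices in model $1$ and equal indices
in model $11$. At a point of none of these types the configuration is steady.
\end{theorem}

\begin{theorem}\label{generic}
For a generic evolving BIDE all points of these types are nondegenerate.
\end{theorem}

Nondegenerate points survive perturbations, by the inverse function theorem. Thus
Theorem~\ref{II} follows from these two theorems and the examples in the Appendix.

\section{The Remainder and Its Properties}\label{tools}

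We place the point under study at the origin. A \emph{unit} is a function that does not vanish
there. Whether three functions vanishing at the origin are coordinates depends only on the ideal
they generate.

\term{Morse Lemma} If $g(x,\lambda)$ satisfies $g_x=0\ne g_{xx}$ at the origin, then
$g=\pm X^2+g_0(\lambda)$ for a new coordinate $X(x,\lambda)$; clearly $\{g_x=0\}=\{X=0\}$. In
particular, if $h(x,t)$ and $h_x$ vanish at the origin and are coordinates there, then
$h_th_{xx}\neq0$, and
\begin{equation}\label{morse}
h=\pm(X^2-T),\qquad X=X(x,t),\quad T=T(t).
\end{equation}

\begin{lemma}\label{rem}
We have $-D\bar Q=u+vs+2m_y\bar Q$. At a point of $G$, for $p=m$,
\begin{equation}\label{D2}
D^2Q/c=v\,\xi m-\xi u .
\end{equation}
\end{lemma}

\begin{proof}
Since $D=\xi+s\,\partial_y$, we get $-D\bar Q=Dw+2s\,Dm=\xi w+vs+2m_ys^2$, which is the first
formula. On $G$ we have $w=\xi w=0$ and $\xi u=\xi^2w$. There, for $s=0$, we have
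$\bar Q=D\bar Q=0$ and $D^2w=\xi^2w-w_y\,\xi m$. So
$D^2Q/c=D^2\bar Q=2(\xi m)^2-D^2w=v\,\xi m-\xi u$.
\end{proof}

This proves \eqref{umb}, because for $w<0$ the equation $u^2=wv^2$ means $u=v=0$. It also shows
that a regular point of $P$ is a godron iff the double direction $\xi$ is tangent to $P$.
Multiplying $u+vs$ by $1+\beta s$, where $\beta$ is any function, gives the identity
\begin{equation}\label{norm}
(u+\beta vw)^2-w\,(v+\beta u)^2=(1-\beta^2w)(u^2-wv^2).
\end{equation}

\begin{lemma}\label{hyp}
In $H$ the two branches of $F$ are $\{\f_\pm=0\}$, and their biflecnodes are given by
$\xi_\pm\f_\pm=0$. At a biflecnode, $D^3Q=0$ iff $\xi_\pm^2\f_\pm=0$.
\end{lemma}

\begin{proof}
From $\bar Q=(p-p_+)(p-p_-)$ we get $\f_+=-D\bar Q|_{p_+}=2\sqrt w\;\xi_+p_+$. (Note that
$\xi_+p_+$ is $y''$ along the solutions.) For any function $g$ of $x,y,t,p$, the chain rule gives
$\xi_+(g|_{p_+})=(Dg+g_p\,\xi_+p_+)|_{p_+}$. Hence $-D^2\bar Q|_{p_+}\equiv\xi_+\f_+$ modulo
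$\f_+$, and $-D^3\bar Q|_{p_+}\equiv\xi_+^2\f_+$ modulo $\f_+$ and $\xi_+\f_+$.
\end{proof}

\term{Index} A godron with $w_y\,\xi u\ne0$ has \emph{index} $+1$ (resp.\ $-1$) if, at the nearby
points of $P$, the half of the double direction that enters $H$ points towards (resp.\ away
from) it. On $P$ we have $\xi w=u$, so this half is spanned by $u\xi$, whose $x$-component is
$u$. Therefore
\begin{equation}\label{ind}
\text{index}=-\operatorname{sign}\xi u .
\end{equation}
This is also the index of the field $(\dot x,\dot s)=(2s,\ \xi w+sw_y)$ that lifts the solutions
to the surface $s^2=w$, since its Jacobian is $-2\,\xi u$.

\begin{lemma}\label{fold}
Near a godron with $w_yv\ne0$, take $(x,w,t)$ as coordinates. There is a function $h(x,t)$ such
that $F=\{w=h^2\}$, with flecnodal direction $p=m+h$. We have the equalities of ideals
$(w,u)=(w,h)$ and $(w,u,\xi u)=(w,h,h_x)$, and $\xi u=-vh_x$ on $G$.
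\end{lemma}

\begin{proof}
By the implicit function theorem, $u(x,s^2,t)+s\,v(x,s^2,t)=0$ has a unique small solution
$s=h(x,t)$. Substituting it gives $u|_P=-h\cdot(v|_P+O(h))$. Finally, on $P$ we have
$\xi u=\partial_x(u|_P)+u_w\,\xi w$ and $\xi w=u$.
\end{proof}

\term{Left and Right} If $\xi u\ne0$, then $F$ is quadratically tangent to $P$, and
$b+cp=ch$ changes sign at the godron. So $F$ passes there from left to right. At a hyperbonode
one branch is left and the other is right. These two rules label every model, up to a global
exchange.

\begin{lemma}\label{crit}
Suppose that $w,u,w_y$ vanish at the origin and are coordinates, and that $\xi u\ne0$. After
reversing time if necessary, there are coordinates $X$ and $Y=Y(u)$ on the surface $P$ such that,
for any extensions of them, $(X,Y,t)$ are coordinates and
\[ w=\lambda\omega,\qquad \omega=t+\sigma X^2+\sigma'Y^2,\qquad \lambda>0 . \]
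At the origin $\xi$ is directed along the $Y$-axis, and $\sigma'=\operatorname{sign}\xi u$.
\end{lemma}

\begin{proof}
By \eqref{uv}, $w,w_x,w_y$ vanish and are coordinates. So $w_t\ne0$, say $w_t>0$, and the Hessian
form $A$ of $w(x,y,0)$ is nondegenerate. Thus $P$ is tangent to $t=0$, and $-t|_P$ has Hessian
$A/w_t$. On the tangent plane $du=A(\xi,\cdot)$, so the curve $u=0$ on $P$ is $A$-orthogonal to
$\xi$. As $A(\xi,\xi)=\xi u\ne0$, the form $A$ is nonzero on the tangent to that curve. Apply the
Morse lemma to $-t|_P$, first with $u$ as parameter and then in the variable $u$. We get
$-t|_P=\sigma X^2+\sigma'Y(u)^2$. Now $w$ and $\omega$ are two regular equations of $P$, both
increasing with $t$. The $Y$-axis is $A$-orthogonal to $Y=0$, so it has the direction $\xi$.
\end{proof}

\section{Proofs of the Theorems on Binary Equations}\label{pf1}

\subsection{Transitions on the Discriminant}

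\case{Type 1} By Lemma~\ref{fold} and \eqref{morse}, $h=\pm(X^2-T)$. Put $Y=w$. At the two
godrons $h_x$ has opposite signs, so their indices are opposite. By \eqref{D2}, $B$ is empty.

\case{Type 2} By \eqref{D2}, $\xi u=v\,\xi m$, so $h_x=-\xi m\ne0$. Put $X=h$ and $Y=w$. On the
surface $F$, the set $B$ is the zero set of $g=D^2Q|_{p=m+h}$. At the origin the curve
$F\cap\{t=0\}$ has velocity $\xi$, and $p=m+h$ is stationary along it. Hence $g_x=D^3Q\ne0$. The
derivative of $g$ along $G=\{X=0\}$ is also nonzero, because $w,u,D^2Q$ are coordinates. So $B$
is a graph $X=T(t)$ with $T'\ne0$.

Moreover, differentiating $Q=0$ twice along that curve gives $D^2Q+Q_y\,y''=0$ at the origin,
where $Q_y=-cw_y\neq0$. So the curve $F\cap\{t=0\}$ has itself an inflection.

\case{Type 10} In the coordinates $(u,v,w)$ we have $t_v\ne0$ because $w_y\,\xi u\ne0$, and
$t_w\ne0$ because $J\ne0$. Hence $t=e\,(v+\beta u)+\lambda w$ with units $e,\lambda$. Reversing
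time, assume $\lambda>0$. Put $X=e\sqrt\lambda\,(u+\beta vw)$ and $Y=\lambda w$. By \eqref{norm},
$F\cup N$ is $X^2=Y(Y-t)^2$. By \eqref{D2}, $B$ is empty.

\case{Type 11} Apply Lemma~\ref{crit}, extending $Y$ as a function of $u$. Since $v$ is a unit,
the equation $w=(u/v)^2$ of $F$ reads $\omega=\kappa Y^2$ with $\kappa>0$. At the origin
$v=2\,\xi m$, so \eqref{D2} gives
\[ \xi^2\big(w-u^2/v^2\big)=\xi u-2(\xi u)^2/v^2=2\,\xi u\,D^2Q/(cv^2)\ne0 . \]
Thus $\sigma'(\sigma'-\kappa)$ is nonzero and has the sign of $D^2Q/c$. The set $B$ is empty,
and both godrons have index $-\sigma'$ by \eqref{ind}.

\begin{note}
In \cite{U} the six cases are labelled by the position of the cone
$s^2=\lambda(0)(\sigma X^2+\sigma'Y^2)$ relative to the directions $\partial_p$ and $D$, which
span the plane $X=0$. By the last computation, the cases $a,\dots,f$ correspond to the signs
$(\sigma,\sigma',\sigma'-\kappa)=({+}{+}{-})$, $({+}{-}{-})$, $({-}{+}{-})$, $({-}{-}{-})$,
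$({-}{+}{+})$, $({+}{+}{+})$.
\end{note}

\subsection{Transitions off the Discriminant}

We use Lemma~\ref{hyp}. For types 3 and 4, write $\f=\f_+$ and change $(x,y)$, depending on $t$,
so that $\xi_+=\partial_x$. Then $F=\{\f=0\}$ and $B=\{\f=\f_x=0\}$.

\case{Type 3} Since $\f,\f_x,\f_y$ are coordinates, $\f_t\ne0$ and $\f(x,y,0)$ is a Morse
function. Also $\f_{xx}\neq0$. The Morse lemma in $x$ and then in $y$ gives
$\pm\f=X^2\pm Y^2-T$, with $\{\f_x=0\}=\{X=0\}$.

\case{Type 4} Here $\f$ is a unit times $y-h(x,t)$, and $B$ is given on $F$ by $h_x=0$. The ideal
$(\f,\f_x,\f_{xx})$ equals $(y-h,h_x,h_{xx})$, so $h_x=\pm(X^2-T)$ by \eqref{morse}. The
biflecnodes are a maximum and a minimum of $h$. Put $Y=y-h+X^3-3TX$.

\case{Type 5} Put $X=\f_-$ and $Y=\f_+$. With $t$ these are coordinates, and $\xi_+$ is directed
along the $X$-axis at the origin. Let $g(X,t)$ be the restriction of $\xi_+\f_+$ to $Y=0$. Then
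$g_X\ne0$ because $\xi_+^2\f_+\ne0$, and $g_t\ne0$ because $X,Y,\xi_+\f_+$ are coordinates. So
$g=0$ is a graph $X=T(t)$ with $T'\ne0$. The other branch carries no biflecnode.

\case{Types 6 and 7} Let $(Y,\psi)$ be $(\f_+,\f_-)$ in $H$. In $E$ let it be $(u,v)$ or $(v,u)$,
chosen so that $dY\ne0$ on the plane $t=0$. Complete $Y,t$ to coordinates $(x,Y,t)$ and write
$\psi=h(x,t)-eY$. The ideal $(u,v,J)$ equals $(Y,h,h_x)$, so $h=\pm(X^2-T)$. This gives model~7.
In $H$ the function $e$ is a unit, since $\xi_-\f_-\ne0$. Replacing $Y$ by $\pm eY$ gives model~6.

\subsection{Steady Points}

Consider a point of $P\cup F\cup N$ of none of the types. In each case we name functions which,
with $t$, are part of a coordinate system and define the configuration by equations free of $t$.
On $P$ with $u\ne0$, take $w$. On $P$ with $u=0$, none of $w_y,v,\xi u,D^2Q$ vanishes; take $h$
and $w$. At a node, $J\ne0$ and there is no biflecnode; take $\f_+,\f_-$ in $H$ and $u,v$ in $E$.
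At a point of $H$ with $\f_+=0\ne\f_-$, take $\f_+$ if $\xi_+\f_+\ne0$, and take $\f_+,\xi_+\f_+$
otherwise. Theorem~\ref{normal} is proved. \qed

\subsection{Proof of Theorem~\ref{generic}}\label{thom}

Thom's theorem \cite[Ch.~II, \S4]{GG} says that the maps whose jet extensions are transverse to
countably many given submanifolds of jet space form a residual set. So, generically, three
functions of the jet are local coordinates at each common zero where they are independent on jet
space, and four functions have no such zero. We apply this for all rational choices of axes. It
remains to check that the three functions of each row are independent, and stay so when one
function of the last column is added.

Say that a function has \emph{order} $n$ if it involves the derivatives of $a,b,c$ up to order
$n-2$. It suffices to show, for each $n$, that the functions of order $n$ are independent under
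variations fixing all functions of lower order. One such variation is
\begin{equation}\label{var}
Q\mapsto Q+\varepsilon D^2g,\qquad g(x,y)\ \text{a homogeneous polynomial of degree } n .
\end{equation}
It changes a function of order $n$ at the rate $Lg$, where the \emph{symbol} $L$ is a form of
degree $n$ in $\partial_x,\partial_y$. Differentiating the function along $\xi$, $\xi_\pm$ or
$\partial_y$ multiplies its symbol by that vector. The symbol of $D^kQ$ is $D^{k+2}$ for
$k\geq1$, and $u+vs\equiv-DQ/c$ modulo $s^2-w$. We omit the factor $-1/c$.

\case{Off $P$} The symbol of $\f_\pm$ is $\xi_\pm^3$. So the functions in rows 3--5 have distinct
monomials in $\xi_+,\xi_-$ as symbols. The same is true of the four functions
$\f_\pm,\xi_\pm\f_\pm$; taking real and imaginary parts, we see that generically
$\xi_\pm\f_\pm\ne0$ at ellipnodes. At any node,
\[ 4wJ=\xi_+\f_+\cdot\xi_-\f_--\xi_-\f_+\cdot\xi_+\f_- . \]
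So $J\neq0$ at nondegenerate points of type 5, and generically $\xi_\pm\f_\pm\ne0$ at points of
type 6 as well. The symbol of $J$ then contains the nonzero term $(\xi_-\f_-)\,\xi_+^4$. This
settles rows 6 and 7.

\case{On $P$} The only function of order 2 is $w$, and $\partial w/\partial a\ne0$. In order 3,
since $D^3=(\xi+s\,\partial_y)^3$, the symbols of $u$ and $v$ are $\xi^3$ and
$3\xi^2\partial_y$. Moreover, as $w$ and $m$ are arbitrary functions,
\begin{equation}\label{free}
u\ \text{and any two of}\ w_y,\ \xi m,\ v\ \text{are independent.}
\end{equation}
Each quadruple contains at most one function of order 4 and one of order 5. The symbols of
$\xi u$, $D^2Q$, $D^3Q$ are $\xi^4$, $\xi^4$, $\xi^5$. That of $J=\xi u\cdot v_y-u_y\cdot\xi v$
contains the term $3(\xi u)\,\xi^2\partial_y^2$, which is nonzero in row 10 once $\xi u=0$ has
been excluded. \qed

\part{Evolving Surfaces}

\section{The Five Theorems on Evolving Surfaces}\label{st2}

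The evolving surface is generic, and the hypotheses refer to the moment $t=0$.

\begin{theorem}\label{godrons}
At a godron where the parabolic curve is regular, the flecnodal curve is smooth (this needs no
genericity). If the two curves have $4$-point contact, we get model $1$, and the two godrons have
opposite indices. If the asymptotic line has $5$-point contact with the surface, we get model
$2$: the godron has index $-1$, and a biflecnode passes through it from one branch to the other.
\end{theorem}

\begin{theorem}\label{A3}
At a singular point of the parabolic curve with a unique asymptotic direction we get model $8$.
In space-time $F\cup N$ is a Whitney umbrella, tangent to $t=0$ at its pinch point. The
hyperbonodes form its double line and the ellipnodes form its handle. Two godrons of index
$-\sigma'$ appear or disappear. The four cases are:
\begin{itemize}\itemsep0pt
\item $\sigma=\sigma'=1$: an elliptic disc shrinks to a point;
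\item $\sigma=-\sigma'$: two hyperbolic regions merge, and the asymptotic line points into the
hyperbolic sectors if $\sigma'=1$, into the elliptic ones if $\sigma'=-1$;
\item $\sigma=\sigma'=-1$: a hyperbolic disc is born, and its flecnodal curve is a figure eight
touching the boundary at the two godrons.
\end{itemize}
\end{theorem}

\begin{theorem}\label{lips}
At a hyperbolic point where the left (or right) flecnodal curve is singular we get model $3$. At
a hyperbolic point where an asymptotic line has $6$-point contact we get model $4$. In both, two
biflecnodes appear or disappear.
\end{theorem}

\begin{theorem}\label{nodes}
At a hyperbolic point where the asymptotic lines have $4$- and $5$-point contact we get model
$5$. At a node where the two branches of the flecnodal curve, real or complex conjugate, are
tangent, we get model $6$ or $7$ respectively.
\end{theorem}

An elliptic region is \emph{co-oriented} by the side of the tangent plane on which the surface
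lies, that is, by the sign of $Q$.

\begin{theorem}\label{flat}
At a flat umbilic $(a=b=c=0)$ we get model $9$, and all nearby godrons have index $-1$. For
$D_4^-$, an elliptic disc with three godrons, inscribed in a flecnodal triangle whose vertices
are hyperbonodes, shrinks to a point and returns with the opposite co-orientation. For $D_4^+$,
two oppositely co-oriented elliptic regions touch and separate again; an ellipnode and a godron
change from one to the other.
\end{theorem}

\section{What Is Special about Surfaces}

Outside the flat umbilics, $Q=D^2f=0$ is a BIDE and Theorem~\ref{normal} applies. Our left and
right are the usual ones. Indeed, along an asymptotic curve the twisting of the tangent plane is
measured by the determinant of $(1,p,Df)$, $(0,1,f_y)$ and $(0,0,Df_y)$, which is $b+cp$.

\begin{lemma}\label{codazzi}
For a surface, $v=3w_y$ and $\xi m=w_y$ on $P$. At a godron, for $p=m$,
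\begin{equation}\label{sign}
c^2\,\xi u=3Q_y^2-c\,D^2Q .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_p(DQ)=\partial_p(D^3f)=3D^2f_y=3Q_y$. Where $w=s=0$, the left side is $-cv$ by
Lemma~\ref{rem}, and $Q_y=-cw_y$. The rest follows from \eqref{uv} and \eqref{D2}.
\end{proof}

\section{Proofs of the Theorems on Evolving Surfaces}\label{pf2}

\subsection*{Genericity}

In each of countably many affine charts, the jet of $f$ is obtained from the jet of the immersion
by a submersion, so Thom's theorem applies to conditions on $f$. The variation \eqref{var} is
induced by $f\mapsto f+\varepsilon g$. Hence all of \S\ref{thom} remains valid except
\eqref{free}. But \eqref{free} is no longer needed, because $w_y=\xi m=v/3$ on $P$, and $u,v$
have independent symbols. For the same reason, the points of types 10 and 11 are now just those
of type 8. Finally, $a,b,c$ are coordinates on jet space, and the jets of type 9 on which the
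discriminant or the resultant vanishes form an algebraic set of codimension 4, hence a finite
union of submanifolds of codimension at least 4.

So, generically, every point is steady or is a nondegenerate point of one of the types 1--9. By
Theorem~\ref{normal} and the Appendix, Theorem~\ref{I} will be proved once we obtain models 8
and~9.

\subsection*{Proof of Theorems \ref{godrons}, \ref{lips} and \ref{nodes}}

At a godron $\xi w=0$, so regularity of the parabolic curve means $w_y\ne0$. Then $v=3w_y\ne0$,
and $F$ is smooth by Lemma~\ref{fold}. By Lemmas \ref{fold} and \ref{hyp}, the hypotheses of the
three theorems describe, in order, points of types 1--7. Theorem~\ref{normal} gives the models.
For type 2, \eqref{sign} gives $\xi u>0$, so the index is $-1$. \qed

\subsection*{Proof of Theorem \ref{A3} ($A_3$ transitions)}

The point has type 8, so $(u,v,w)$ are coordinates. By \eqref{umb}, $F\cup N$ is the standard
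umbrella and $N$ is the $w$-axis. The plane $t=0$ is tangent to $P=\{w=0\}$, hence to the
$v$-axis, which is the tangent line of the umbrella at its pinch point. By \eqref{D2}, $B$ is
empty.

As $v=3w_y$ on $P$, Lemma~\ref{crit} applies. In terms of the coordinates $(u,v)$ on $P$, write
$X=e\,(v+\beta u)$ and $Y=e'u$, where $e,e'$ are units. Extend them by
\[ X=e\,(v+\beta u),\qquad Y=e'\,(u+\beta vw). \]
By \eqref{norm}, $F\cup N$ is $Y^2=\kappa X^2\omega$ with $\kappa=\lambda\,(e'/e)^2$. This is
model~8. The indices are given by \eqref{ind}. The four cases are read from $\omega$ and
\eqref{old}, the asymptotic line being the $Y$-axis. \qed

\subsection*{Proof of Theorem \ref{flat} ($D_4$ transitions)}

Here the quadratic form vanishes, so we normalise the cubic form instead.

\case{A moving frame} The cubic form has simple roots. After a linear change, the cubic part of
$f(x,y,0)$ is $\frac12(x^2y\pm y^3)$, the sign being that of $D_4^\pm$. For
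$C=\alpha^2\beta\pm\beta^3$, the forms $\alpha C_\alpha,\beta C_\alpha,\alpha C_\beta,\beta C_\beta$
span all binary cubics. So the implicit function theorem gives a frame $e_1,e_2$ of the plane,
depending on $(x,y,t)$ and standard at the origin, in which $d^3f(\alpha e_1+\beta e_2)=3C$
identically. Define functions $X,Y,T$ by
\[ d^2f(\alpha e_1+\beta e_2)=(Y+T)\,\alpha^2+2X\alpha\beta\pm(3Y+T)\,\beta^2 . \]
They generate the ideal $(a,b,c)$, so they are coordinates. The roots of $C$ are $(1,0)$ and
$(1,\beta)$ with $\beta^2=\mp1$. On them $d^2f$ takes the values $Y+T$ and $2(\beta X-Y)$. Hence
$H$, $F$ and $N$ are \emph{exactly} as in row~9. The set $B$ is empty because the resultant is
nonzero. On the plane $t=0$ we have $(X,Y,T)=(x,y,0)$ to first order. So, after rescaling time,
$t=T+O(|r|^2)$, where $r=(X,Y,T)$.

\case{Making $T$ the time} The model is invariant under dilations. The unit circle in the plane
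$T=0$ misses $N$ and $G$, and the sheets of $P$ and $F$ cross that plane transversally. So near
this circle, on the unit sphere, we can choose vectors $V$ tangent to the sheets with $dT(V)=1$.
Elsewhere on the sphere take $V=r/T$. Glue by a partition of unity and extend $V$ constantly
along rays. Its flow preserves the configuration. By homogeneity, the flow at time $\theta$ is
$r+\theta\,M(r/|r|,\theta/|r|)$ for small $\theta/|r|$, with $M$ smooth. Let $\Psi(r)$ be its
value for $\theta=t-T$. Since $\theta=O(|r|^2)$ and $d\theta=O(|r|)$, we get
$d\Psi=\mathrm{id}+O(|r|)$. Thus $\Psi$ is a $C^1$ diffeomorphism, smooth off the origin, which
preserves the configuration and satisfies $T\circ\Psi=t$. This gives model~9.

\case{Indices and co-orientations} As a godron tends to the origin, its asymptotic slope tends to
a simple root of $D^3f=3(p\pm p^3)$. So $3Q_y=\partial_p(D^3f)$ stays away from $0$, while
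$c\to0$. By \eqref{sign} and \eqref{ind} the index is $-1$. On $E$, the sign of $Q$ is that of
$Y+T$. For $D_4^-$, $Y$ lies between $-T$ and $-T/3$ on $E$, so this is the sign of $T$; the
godrons are $(0,-T)$ and $(\pm T/2,-T/2)$. For $D_4^+$ there is one elliptic region of each sign.
The ellipnode $(0,0)$ lies in the one with the sign of $T$, and the godron $(0,-T)$ lies on the
boundary of the other. Theorems \ref{flat} and \ref{I} are proved. \qed

\appendix
\section{Examples of Families}

In each family below the origin is a nondegenerate point of the stated type. The last column
gives the linear parts of the three functions of Table~\ref{types}, each up to a factor and
modulo the preceding ones. Rows 1--7 serve for both lists. In rows 8 and 11 the signs are
independent.

\begin{center}\footnotesize\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|l|l|}\hline
1 & $f=\frac12(y-x^2)^2+x^5+tx^3$ & $y,\ t,\ x$\\
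2 & $f=\frac12y^2-x^2y+x^5+tx^4$ & $y,\ x,\ t$\\
3 & $f=xy+y^2+y^3+x^3(t+x^2\pm y^2)$ & $t,\ x,\ y$\\
4 & $f=xy+y^2+y^3+x^3(y+x^3+tx)$ & $y,\ t,\ x$\\
5 & $f=xy+y^2-y^4+x^3(y+x^2+tx)$ & $y,\ 5x+t,\ x$\\
6, 7 & $f=x^2\mp y^2+x^4+y^5+ty^3$ & $x,\ t,\ y$\\
8 & $f=\frac12y^2+x^2(t\pm x^2\pm y^2)$ & $t,\ x,\ y$\\
9 & $f=\frac t2(x^2\pm y^2)+\frac12(x^2y\pm y^3)+x^4$ & $y+t,\ x,\ y$\\
10 & $w=y+x^2$, \ $m=\frac12x(y+t-1)$ & $y,\ x,\ t$\\
11 & $w=t\pm x^2\pm y^2$, \ $m=2x$ or $m=x/2$ & $t,\ x,\ y$\\ \hline
\end{tabular}
\end{center}

\begin{note}
One detail of \cite{U} has to be amended. Theorem 1.1(b) there says that the folded singularity
in transition 2 is negative. This is true for surfaces (Theorem~\ref{godrons}), but for BIDE both
indices occur. For $Q=p^2+\mu xp-y+x^3+tx^2$ with $\mu\ne0,1$, the origin is a nondegenerate point
of type 2 with $\xi u=\mu(\mu-1)/2$. Its index is $+1$ when $0<\mu<1$.
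\end{note}

\end{document}
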